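\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact Effective Mass of Phantom Wormholes and Gravitational Waves by Wormhole Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the effective mass of the Ellis--Bronnikov wormhole, neutral or charged, as a closed-form function of the scalar field around it. The function is exact in the self-gravity of the wormhole and fixes all of its sensitivities. For neutral wormhole--wormhole and wormhole--black hole binaries we obtain the energy loss and the wave phase through next-to-leading order, the order at which the quadrupole formula first contributes. If the unstable modes of the throats are not excited, every wide binary of this kind with positive masses expands, and an eccentric one is unbound after finitely many orbits. A small negative-mass wormhole spirals toward a black hole and can stall at a floating orbit. Two light wormholes screen each other's charges, so that the force falls as $r^{-4/3}$. An eccentric wormhole pair radiates through its throats at the order of the quadrupole formula. The effective mass also explains the apparently wrong sign of the binding energy in recent numerical initial data.
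\end{abstract}

\maketitle

\section{Introduction}

Since the first detection of gravitational waves \cite{LIGO}, binary signals have been used to test the nature of compact objects. The traversable wormhole \cite{MT} is one candidate. To search for it, we need to know how a binary containing a wormhole moves and radiates.

Kim \cite{Kim} defined an effective mass that includes the radial tension of the wormhole. He took this mass to be constant and used it in Kepler's law and the quadrupole formula. The supporting matter was cut off at a finite radius and had no dynamics. When the throat is held open by a long-range field, that field also exerts a force, radiates, and changes the mass.

There are several other studies of such systems. Waves from a small body orbiting or crossing a prescribed wormhole were computed in Refs.~\cite{Dent,Malik,BC}. References~\cite{TL,NOS} showed that quadrupole radiation makes a binary of negative reduced mass expand. The closest work is that of Shirokov and Nachevsky \cite{SN}, who evolved equal-mass pairs of Ellis--Bronnikov wormholes \cite{Ellis,Bron} numerically, for one compactness. They gave the Newtonian force between two throats and observed a scalar dipole wave of negative energy. Their throats decayed within a few orbital periods. They also found that the binding energy of their initial data has the sign opposite to that of the potential.

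Our method comes from scalar--tensor gravity, where a compact body is a particle with a field-dependent mass $m(\phi)$ \cite{Eardley,DEF}. The post-Newtonian (PN) formulas for a general $m(\phi)$ are known \cite{DEF,Lang,BBT}. For a black hole, $m(\phi)$ is fixed by constancy of the entropy \cite{CJD}. A wormhole has no horizon, and to our knowledge its $m(\phi)$ has not been determined. That negative-energy dipole radiation can widen an orbit was noticed long ago in Rosen's theory \cite{WE}.

In this paper we identify the quantities that replace the entropy, obtain $m(\phi)$ exactly, and work out the evolution of the binary. The results on the static wormhole are exact. Those on binaries are PN results, under assumptions stated in Sec.~III. We set $G=c=1$.

In Section II, we relate the masses of the two mouths. In Section III, we derive the effective mass and the two-body potential, and compare them with Ref.~\cite{SN}. In Section IV, we treat the radiation by wormhole--wormhole, wormhole--black hole and particle--wormhole systems.

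\section{Mass of a Wormhole}

For a static wormhole with red-shift function $\Phi$, shape function $b$ and tension $\tau$, the effective mass of Ref.~\cite{Kim} is
\be
\frac b2-4\pi\tau r^3=r(r-b)\frac{d\Phi}{dr}.
\ee
At large $r$ it tends to the ADM mass of the isolated mouth. To learn how this mass responds to a companion, we need a theory of the matter. We take a phantom scalar field and a Maxwell field,
\be
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\bigl[R+2(\nabla\phi)^2-F_{\mu\nu}F^{\mu\nu}\bigr].
\label{action}
\ee

The static spherical wormholes of this theory are known \cite{Ellis,Bron,GGS2}. We write them as
\begin{align}
ds^2&=-\frac{a_+^2}{y^2}dt^2+\frac{y^2}{\sin^2\chi}\left(\frac{d\chi^2}{\sin^2\chi}+d\Omega^2\right),\nonumber\\
\phi&=\phi_+-\lambda\chi,\qquad 0<\chi<\pi .
\label{metric}
\end{align}
Here $y(\chi)>0$ on $[0,\pi]$, $a_+=y(0)$ and $a_-=y(\pi)$. For electric charge $Q$, the field equations reduce to
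\be
y''=\gamma^2y,\qquad y'^2=\gamma^2y^2+Q^2,\qquad \gamma^2\equiv\lambda^2-1,
\label{ode}
\ee
where $\gamma^2$ may have either sign.

Our universe lies at $\chi\to0$ and the far universe at $\chi\to\pi$. The far time coordinate is $t_-=zt$, with $z=a_+/a_-$. The areal radius is $r=y/\sin\chi$. Near each end, the normalized lapse is $1-M_\pm/r$ and the scalar field is $\phi_\pm+q_\pm/r$. Expanding (\ref{metric}) gives
\begin{gather}
M_+=y'(0),\qquad M_-=-y'(\pi),\nonumber\\
q_\pm=\mp\lambda a_\pm,\qquad \phi_+-\phi_-=\pi\lambda .
\label{ends}
\end{gather}
By (\ref{ode}),
\be
M_\pm^2-Q^2=\gamma^2a_\pm^2,\qquad q_\pm^2+Q^2=M_\pm^2+a_\pm^2 .
\label{charges}
\ee

Now compare two neighboring solutions with the same $Q$. Varying (\ref{ode}) gives $\delta y''=\gamma^2\delta y+2\lambda y\,\delta\lambda$ and $y'\delta y'=\gamma^2y\,\delta y+\lambda y^2\delta\lambda$. Hence $(\delta y'/y)'=\lambda\,\delta\lambda$. Integrating from $0$ to $\pi$, we find the first law
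\be
\delta M_++z\,\delta M_-=q_+\,\delta(\phi_+-\phi_-).
\label{first}
\ee
It resembles the first law of a black hole with scalar charge \cite{GKK}, with the far mass in place of the entropy.

\section{Gravitational potential and the effective mass of a wormhole}

We place the wormhole in a binary and make three assumptions.

(i) Each throat opens onto its own far universe, which is otherwise empty and sends in no radiation.

(ii) The separation and the period are large compared with all internal length and time scales. For fixed wormhole parameters, this holds for a sufficiently wide orbit.

(iii) No growing mode of a throat is excited.

The last assumption is a real restriction, since these wormholes are unstable \cite{GGS1,GGS2}. A driven unstable mode, $\ddot\zeta-\nu^2\zeta=f(t)$, has exactly one bounded solution for bounded $f$. For slow driving it is $\zeta\simeq-f/\nu^2$. Assumption (iii) selects this solution and requires tuned initial data.

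Under these assumptions, the region near a throat is described at each moment by (\ref{metric}). Its boundary value $\phi_+$ equals the external field $\phi(t)$ at its position. The family has four parameters, so three more conditions are needed.

Two are immediate. Gauss's law fixes $Q$, and $\phi_-$ is a boundary value at the far spatial infinity, which outgoing waves cannot change. For the third, let $\phi$ change by a finite amount in a long time $T$. The far mouth then radiates monopole waves, and its Bondi mass obeys
\be
\frac{dM_-}{dt_-}=+\left(\frac{dq_-}{dt_-}\right)^2 .
\label{bondi}
\ee
The sign is that of a phantom field. The right side is $O(T^{-2})$, so the total change of $M_-$ is $O(T^{-1})$. Thus \emph{the adiabatic invariants of a wormhole are $M_-$, $\phi_-$ and $Q$.} The far scalar charge $q_-$ is not one of them.

We therefore solve (\ref{ode}) starting from the far end:
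\be
y=a_-\cosh\gamma(\pi-\chi)+\frac{M_-}{\gamma}\sinh\gamma(\pi-\chi).
\ee
The mass on our side is $y'(0)=-M_-\cosh\pi\gamma-\gamma a_-\sinh\pi\gamma$. We eliminate $a_-$ by (\ref{charges}) and $\gamma$ by (\ref{ends}). With
\be
w=\sqrt{\bigl|(\phi-\phi_-)^2-\pi^2\bigr|},
\ee
the effective mass is
\be
\boxed{\,m(\phi)=
\begin{cases}
-M_-\cosh w-\sqrt{M_-^2-Q^2}\,\sinh w,\\[3pt]
-M_-\cos w+\sqrt{Q^2-M_-^2}\,\sin w .
\end{cases}}
\label{meff}
\ee
The upper line applies for $|M_-|>|Q|$, where $|\phi-\phi_-|>\pi$. The lower line applies for $|M_-|<|Q|$, where $|\phi-\phi_-|<\pi$. Both hold as long as $y$ stays positive. If $|M_-|=|Q|$, as for the massless Ellis wormhole, then $|\phi-\phi_-|=\pi$ is forced and there is no static response. We exclude this case.

The wormhole is now replaced by a particle of charge $Q$ with action $-\int m(\phi)\,d\tau$. By (\ref{action}), such a particle has gravitational mass $m$ and produces the scalar field $(dm/d\phi)/r$. The first law (\ref{first}) gives $dm/d\phi=q_+$. The particle therefore reproduces the mass and the scalar charge of the mouth for every value of $\phi$, as matching requires.

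The sensitivities are $\alpha=d\ln m/d\phi$ and $\beta=d\alpha/d\phi$, and we write $\epsilon=Q/m$. For a neutral wormhole, $y=a_+\exp(\gamma\chi)$, where $\gamma=m/a_+$ now carries the sign of the mass. Then
\be
m=-zM_-,\qquad z=\exp(-\pi\gamma),\qquad |\gamma|=w/\pi .
\ee
Using $d/d\phi=(\lambda/\pi\gamma)\,d/d\gamma$, we obtain
\be
\alpha=-\frac\lambda\gamma,\qquad \alpha^2=1+\frac1{\gamma^2}>1,\qquad \beta=\frac1{\pi\gamma^3}.
\label{sens}
\ee
The higher sensitivities follow in the same way, starting with $d\beta/d\phi=3\alpha/(\pi^2\gamma^4)$.

For two bodies, let $m_A$, $\alpha_A$, $\beta_A$ denote the values at infinite separation, and define
\begin{gather}
M=m_1+m_2,\quad X_A=\frac{m_A}M,\quad \eta=X_1X_2,\quad\mu=\eta M,\nonumber\\
\G=1-\alpha_1\alpha_2-\epsilon_1\epsilon_2,\qquad k=\G M .
\end{gather}
The Newtonian relative acceleration is $-k\bm r/r^3$, so bounded motion requires $k>0$. For neutral bodies, the 1PN Lagrangian is that of Ref.~\cite{DEF} with $\phi\to i\phi$, that is, with $\alpha_A\alpha_B\to-\alpha_A\alpha_B$ and $\beta_A\to-\beta_A$. In the center-of-mass frame it is
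\begin{align}
\frac{\mathcal L}\mu={}&\frac{v^2}2+\frac kr+\frac{1-3\eta}8v^4-\frac{k^2(1+2\bar\beta)}{2r^2}\nonumber\\
&+\frac k{2r}\bigl[(3+\eta+2\bar\gamma)v^2+\eta\dot r^2\bigr],
\label{lag}
\end{align}
where
\be
\bar\gamma=\frac{2\alpha_1\alpha_2}\G,\qquad
\bar\beta=\frac{X_2\beta_1\alpha_2^2+X_1\beta_2\alpha_1^2}{2\G^2}.
\ee

The data of Ref.~\cite{SN} provide a check. They describe two equal neutral wormholes at rest, with $s\equiv\alpha_1\alpha_2=\pm\alpha^2$, and with $M_-$ and $q_-$ held at their isolated values. These two quantities fix $\lambda$. The constant $\phi_-$ of throat 1 is therefore displaced by the field of the companion,
\be
\delta_1=\frac{\alpha_2m}r\left(1-\frac mr\right)+O(r^{-3}),
\ee
and likewise for throat 2. The factor in parentheses is the rescaling of each throat's coordinate size by the companion's conformal factor.

By (\ref{meff}), this displacement replaces $m$ by $m[1-\alpha_1\delta_1+\frac12(\alpha^2+\beta)\delta_1^2]$, and $m\alpha_1$ by $m[\alpha_1-(\alpha^2+\beta)\delta_1]$. The rest masses, the Newtonian potential and the static 1PN term of (\ref{lag}) then contribute to $E_b=M_{\rm ADM}-2m$ the amounts
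\begin{align*}
&-2s\frac{m^2}r+\bigl[2s+\alpha^2(\alpha^2+\beta)\bigr]\frac{m^3}{r^2},\\
&-(1-s)\frac{m^2}r+\bigl[2s-2\alpha^2(\alpha^2+\beta)\bigr]\frac{m^3}{r^2},\\
&\bigl[(1-s)^2+\alpha^2\beta\bigr]\frac{m^3}{r^2},
\end{align*}
respectively. Their sum is
\be
E_b=-(1+s)\frac{m^2}r+(1+2s)\frac{m^3}{r^2}+O(r^{-3}).
\label{Eb}
\ee
Table~\ref{tab} compares this formula with the published values, with no fitted parameter. The leading term differs from the potential $-(1-s)m^2/r$ because data at different $r$ have different $\phi_-$, and so describe different wormholes. This explains the sign noted in Ref.~\cite{SN}. Since $\beta$ cancels in (\ref{Eb}), the comparison does not test $\beta$.

\begin{table}[h]
\caption{$E_b/m$ for $\gamma=1/2$, from (\ref{Eb}) and from Table~III of Ref.~\cite{SN}. We identify $r$ with their coordinate separation.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
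&\multicolumn{2}{c}{$s=-5$}&\multicolumn{2}{c}{$s=+5$}\\
$r/m$&Eq.~(\ref{Eb})&Ref.~\cite{SN}&Eq.~(\ref{Eb})&Ref.~\cite{SN}\\ \hline
8&0.359&0.357&$-0.578$&$-0.619$\\
12&0.271&0.269&$-0.424$&$-0.437$\\
16&0.215&0.214&$-0.332$&$-0.338$\\
24&0.151&0.151&$-0.231$&$-0.233$\\
48&0.079&0.080&$-0.120$&$-0.121$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Gravitational waves by binary system}

\subsection{General formulas for the two-body system}

Through 1PN order in harmonic coordinates, the scalar field obeys the flat wave equation $\Box\phi=-4\pi\sum_AS_A\delta^3(\bm x-\bm x_A)$, with $S_A=(dm_A/d\phi)\,d\tau_A/dt$. Its multipole moments are
\begin{align}
I&=\sum_AS_A,\qquad I_{ij}=\sum_AS_Ax_A^{\langle i}x_A^{j\rangle},\nonumber\\
I_i&=\sum_A\Bigl[S_Ax_A^i+\frac1{10}\frac{d^2}{dt^2}\bigl(S_A|\bm x_A|^2x_A^i\bigr)\Bigr],
\label{moments}
\end{align}
where angular brackets denote the trace-free part. The luminosity is that of an ordinary scalar field \cite{DEF} with the opposite sign,
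\be
L_\phi=-\dot I^2-\frac13\ddot I_i\ddot I_i-\frac1{30}\dddot I_{ij}\dddot I_{ij}.
\label{Lphi}
\ee

We first work at leading order, allowing electric charge and eccentricity. Then $I_i=\mu Dr_i$, where $D=\alpha_1-\alpha_2$. The time-odd part of the near field contains the term $x^i\dddot I_i/3$, which exerts the force $-m_A\alpha_A\dddot I_i/3$ on body $A$. Adding the electric dipole reaction gives
\be
\ddot{\bm r}=-\frac{k\bm r}{r^3}+\frac{\mu\Delta}3\dddot{\bm r},\qquad
\Delta=2(\epsilon_1-\epsilon_2)^2-D^2 .
\ee
Up to total derivatives, the energy $E$ and the specific angular momentum $j$ obey
\be
\frac{\dot E}\mu=-\frac{\mu\Delta}3\frac{k^2}{r^4},\qquad
\frac{dj}{dt}=-\frac{\mu\Delta}3\frac{kj}{r^3}.
\label{balance}
\ee
For a circular orbit of angular frequency $\omega$, this means
\be
\dot\omega=\mu\Delta\,\omega^3 .
\label{chirp}
\ee
A wide binary thus shrinks if $\mu\Delta>0$ and expands if $\mu\Delta<0$.

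For an ellipse $r=p/(1+e\cos\theta)$, we have $j^2=kp$ and $E/\mu=-k(1-e^2)/2p$. Integrating (\ref{balance}) over one revolution, with $dt=r^2d\theta/j$, gives
\be
\frac{\delta p}p=\Gamma\equiv-\frac{4\pi\mu\Delta\sqrt k}{3p^{3/2}},\qquad
\frac{\delta E}\mu=\frac{k\Gamma}{2p}\Bigl(1+\frac{e^2}2\Bigr).
\ee
Hence $\delta(e^2)=\frac32\Gamma e^2$, which is the usual dipole relation $e\propto p^{3/4}$ \cite{CMV}. Since $\Gamma p^{3/2}$ is constant, after $N$ revolutions
\be
\left(\frac p{p_0}\right)^{3/2}=\frac{e^2}{e_0^2}=1+\frac32\Gamma_0N .
\ee
We assume $|\Gamma_0|\ll e_0$, so that the osculating ellipse changes little in one revolution. The changes accumulate near periastron and remain small as $e\to1$. If $\mu\Delta<0$, the orbit therefore becomes hyperbolic after
\be
N_{\rm esc}\simeq\frac2{3\Gamma_0}\left(\frac1{e_0^2}-1\right)
\label{escape}
\ee
revolutions, at $p=p_0e_0^{-4/3}$.

We now go to the next order, for neutral bodies on a circular orbit. Let $x=(k\omega)^{2/3}$. The radial equation and the energy of (\ref{lag}) give
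\begin{align}
r&=\frac kx\Bigl[1-\frac13(3-\eta+\bar\gamma+2\bar\beta)x\Bigr],\label{radius}\\
E&=-\frac{\mu x}2(1+E_1x),\nonumber\\
E_1&=-\frac34-\frac\eta{12}+\frac23(\bar\beta-\bar\gamma).\label{energy}
\end{align}
The 1PN shift of the center of mass is proportional to $v^2-k/r$ and vanishes here, so $\bm x_1=X_2\bm r$ and $\bm x_2=-X_1\bm r$. At body 1, the scalar field is displaced by $\alpha_2m_2/r$, and $d\tau_1/dt=1-v_1^2/2-m_2/r$. Therefore
\be
S_1=m_1\Bigl[\alpha_1\Bigl(1-X_2x-\frac12X_2^2x\Bigr)+\frac{\beta_1\alpha_2X_2}{\G}x\Bigr],
\ee
and similarly for $S_2$. The monopole is constant, and (\ref{moments}) gives
\be
I_i=\mu r_i\bigl[D-(A-B)x\bigr],\qquad I_{ij}=\mu Cr^{\langle i}r^{j\rangle},
\ee
with
\begin{align*}
A&=\alpha_1\bigl(X_2+\tfrac35X_2^2\bigr)-\alpha_2\bigl(X_1+\tfrac35X_1^2\bigr),\\
B&=(\beta_1\alpha_2X_2-\beta_2\alpha_1X_1)/\G,\\
C&=\alpha_1X_2+\alpha_2X_1 .
\end{align*}

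In units of $\eta^2x^4/3\G^2$, the scalar dipole luminosity is
\[
-D^2+x\Bigl[\frac23D^2(3-\eta+\bar\gamma+2\bar\beta)+2D(A-B)\Bigr].
\]
In the same units, the scalar quadrupole gives $-16C^2x/5$ and the gravitational quadrupole gives $96x/5$. We add these and use the identity $DA=\frac85(C^2-\alpha_1\alpha_2)+\eta D^2$. For $D\ne0$ the total luminosity is
\begin{align}
L&=-\frac{\eta^2D^2x^4}{3\G^2}(1-F_1x),\label{flux}\\
F_1&=\frac{96-16\alpha_1\alpha_2}{5D^2}+\frac23(3+2\eta+\bar\gamma+2\bar\beta)-\frac{2B}D .\nonumber
\end{align}
This is the phantom counterpart of the scalar--tensor flux \cite{DEF,Lang,BBT}, and (\ref{sens}) fixes all of its coefficients. The term containing 96 is the quadrupole formula used in Ref.~\cite{Kim}. Induced dipole moments scale as $r^{-2}$, against $r$ for $I_i$. Their radiation, on either side of a throat, is at least three PN orders below the leading term, as is absorption by a horizon.

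The balance $\dot E=-L$ gives
\be
\dot x=-\frac{2\mu D^2}{3k^2}x^4(1-\kappa x),\qquad\kappa=F_1+2E_1 .
\ee
With $\Theta=2\mu D^2(t-t_0)/k^2$, the solution and the orbital phase $\psi=\int\omega\,dt$ are
\begin{align}
x&=\Theta^{-1/3}\Bigl(1+\frac\kappa2\Theta^{-1/3}\Bigr),\\
\psi&=\psi_0+\frac k{\mu D^2}\Bigl(\Theta^{1/2}+\frac94\kappa\,\Theta^{1/6}\Bigr).
\label{phase}
\end{align}
At distance $R$ and inclination $\iota$, the oscillating part of the wave, with its leading amplitude, is
\begin{align}
h_+&=-\frac{2\mu x}R(1+\cos^2\iota)\cos2\psi,\nonumber\\
h_\times&=-\frac{4\mu x}R\cos\iota\,\sin2\psi .
\label{wave}
\end{align}
For $\mu>0$ the frequency falls as $(t-t_0)^{-1/2}$ and the amplitude as $(t-t_0)^{-1/3}$. With a constant effective mass they would rise as $(t_c-t)^{-3/8}$ and $(t_c-t)^{-1/4}$.

\subsection{Application to systems containing a wormhole}

The wormholes below are neutral unless stated otherwise.

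\subsubsection{Wormhole--wormhole binary}

For $M>0$, bounded motion requires $\alpha_1\alpha_2<1$. Since $|\alpha_A|>1$, the two sensitivities have opposite signs, and so $D^2>4$. No choice of parameters removes the dipole. By (\ref{chirp}) and (\ref{escape}), \emph{every wide bound pair of positive-mass wormholes expands, and an eccentric pair is eventually unbound.} Bounded motion is also possible for $M<0$, when the sensitivities have the same sign.

For twins, $\alpha_1=-\alpha_2=\alpha$ and $\G=1+\alpha^2$, so
\be
F_1=\frac{47}{15}+\frac{24}{5\alpha^2}-\frac{4\alpha^2}{3\G}+\frac\beta\G\Bigl(1+\frac{2\alpha^2}{3\G}\Bigr).
\label{twin}
\ee
For $\gamma=1/2$, the value used in Ref.~\cite{SN}, $F_1\simeq3.6$. The luminosity (\ref{flux}) is then negative up to $x\simeq0.27$, which covers the whole PN range. Twins that carry the same electric charge, with $|Q|<m$, also have $\G>0$ and $\Delta=-4\alpha^2$, and they expand as well.

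Now let the isolated value $\gamma_0$ be small and positive. Then
\be
F_1\simeq\frac5{3\pi\gamma_0},\qquad E_1\simeq\frac1{3\pi\gamma_0},
\label{light}
\ee
and the expansion fails at $x\sim\gamma_0$, while the motion is still slow. The exact mass function lets us continue. We solve for the charges self-consistently, as is done for scalarized neutron stars \cite{PBPL,SB}.

Let $\gamma\ll1$ be the local value in the binary. Up to relative errors $O(\gamma)$, the mass is constant and the charges are $\pm q$, with $q=m/\gamma$. The companion raises $|\phi-\phi_-|=\pi\sqrt{1+\gamma^2}$ by $q/r$. Thus
\be
\frac\pi2u=\frac m{\gamma r},\qquad u\equiv\gamma^2-\gamma_0^2 ,
\ee
which has exactly one root $\gamma>\gamma_0$ for each $r$. The charges decrease as the wormholes approach. The force is $q^2/r^2=\pi^2u^2/4$, and integrating it gives the potential
\be
V=\frac{\pi mu}{2\gamma}-2\pi m(\gamma-\gamma_0).
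\ee
On a circular orbit $v^2=2q^2/mr=\pi u/\gamma$. With $E=mv^2/4+V$ and $L=-q^2v^4/3r^2$, we find
\begin{gather}
\omega=\frac{\pi^{3/2}\gamma^{1/2}u^{3/2}}{2m},\qquad L=-\frac{\pi^4u^4}{12\gamma^2},\nonumber\\
E=-\frac{\pi m}{4\gamma}(\gamma-\gamma_0)(5\gamma-3\gamma_0).
\label{resum}
\end{gather}
The balance equation becomes
\be
\dot\gamma=-\frac{\pi^3(\gamma^2-\gamma_0^2)^4}{3m(5\gamma^2-3\gamma_0^2)}<0 .
\label{gdot}
\ee

These formulas hold for any ratio $\gamma/\gamma_0$. Indeed $v^2\le\pi\gamma$ and $a_+/r\le\pi\gamma^2/2$. Gravity is weaker than the scalar force by $\gamma^2$, and the quadrupole luminosity is smaller than the dipole one by $\gamma^2v^2$. By (\ref{gdot}), the monopole reaction field $\dot q$ is smaller than $q/r$ by $O(\gamma^2)$, so the response is adiabatic.

As a check, let $\gamma\to\gamma_0$. With $k=2m/\gamma_0^2$, Eq.~(\ref{resum}) gives $L=-(\gamma_0^2x^4/12)(\gamma_0/\gamma)^{10/3}$ and $x\simeq2\pi(\gamma-\gamma_0)$. This reproduces $F_1$ in (\ref{light}), and expanding $E$ reproduces $E_1$.

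In the opposite range $\gamma_0\ll\gamma\ll1$, we have $\gamma^3=2m/\pi r$, and so
\be
\frac{q^2}{r^2}\propto r^{-4/3},\qquad\omega\propto r^{-7/6},\qquad\dot\omega\propto-\omega^{17/7}.
\ee
Light wormholes thus depart from Kepler's law at nonrelativistic speeds. The binary expands throughout this range, so the zero of (\ref{flux}) at $x\sim\gamma_0$ is an artifact of truncation.

Finally, we return to fixed $\gamma$ and consider the far universe. Its mouth has the charge $q_-=\alpha M_-$. On an eccentric orbit, the far charge of throat 1 therefore varies by
\be
\delta q_-=-\frac{\beta_1m_1}{z_1}\,\frac{\alpha_2m_2}{r(t)} .
\ee
An observer there receives a spherical scalar wave from a mouth with no companion. The power is given by (\ref{bondi}), and red-shifting it to our side multiplies it by $z_1^2$, which gives $-(dq_-/dt)^2$. With $x=k(1-e^2)/p$, the orbital average is
\[
\Bigl\langle\frac{\dot r^2}{r^4}\Bigr\rangle=\frac{x^5}{2k^4}\,\frac{e^2(1+e^2/4)}{(1-e^2)^{7/2}} .
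\]
Hence the luminosity through the throat is
\be
L_{\rm throat}=-\frac{\eta^2x^5}{2\G^4}\left(\frac{\alpha_2\beta_1}{z_1}\right)^2\frac{e^2(1+e^2/4)}{(1-e^2)^{7/2}} .
\ee
It has the same PN order as the quadrupole formula. For twins with $\gamma=1/2$ and small $e$, each throat carries about $-1.6e^2$ times the gravitational luminosity. This flux is $O(x)$ relative to the dipole flux, whose time integral is $O(\mu x)$. The fractional drift of $M_-$ over the whole expansion is thus $O(x^2)$, consistent with its use as an invariant.

\subsubsection{Wormhole--black hole binary}

The mass of a Schwarzschild black hole does not depend on a constant $\phi$. Thus $\alpha_2=\beta_2=0$, $\G=1$ and $D^2=\alpha^2>1$. Equation (\ref{flux}) becomes
\be
L=\frac{\eta^2x^4}3\left\{-\alpha^2+x\Bigl[\frac{96}5+\Bigl(2+\frac{4\eta}3\Bigr)\alpha^2\Bigr]\right\}.
\label{wb}
\ee
A wide binary with a positive-mass wormhole again expands. At this order the luminosity changes sign at
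\be
x_*=\frac{15\alpha^2}{288+(30+20\eta)\alpha^2}>\frac{15}{323},
\ee
where the bound uses $\alpha^2>1$ and $0<\eta\le1/4$. Since $x_*$ is not arbitrarily small, higher orders will shift it. The estimate is that a circular inspiral must start within about $21M$. For a charged wormhole, (\ref{chirp}) and (\ref{charges}) show that wide orbits shrink if $3Q^2>m_1^2+a_+^2$ and expand if the inequality is reversed.

If the wormhole mass is negative and $M>0$, then $\mu<0$ and a wide orbit shrinks. This is opposite to the result of quadrupole radiation alone \cite{TL,NOS}.

For a small wormhole we can follow the orbit without the PN expansion. At leading order in $\eta$, the scalar and tensor perturbations of the black hole decouple \cite{Maselli}, and
\be
L=\eta^2\bigl[\mathcal F_T(x)-\alpha^2\mathcal F_S(x)\bigr].
\ee
Here $\mathcal F_T$ and $\mathcal F_S$ are the usual positive fluxes, including absorption, of a unit mass and a unit scalar charge on a circular geodesic. The ratio $\mathcal F_T/\mathcal F_S$ tends to zero as $x\to0$. At $r=6M$ the published values are $\mathcal F_T\simeq9.40\times10^{-4}$ \cite{BS} and $\mathcal F_S\simeq2.55\times10^{-4}$ \cite{WB}, with ratio close to $3.7$.

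By continuity, $L$ has a zero outside $r=6M$ whenever $1<\alpha^2<3.6$. The energy is monotonic in $r$ there. A negative-mass wormhole on a wide circular orbit therefore approaches the outermost zero and cannot cross it, and its signal becomes monochromatic. This is a floating orbit in the sense of Ref.~\cite{PT}, but it needs no black hole spin. We do not claim that it is stable against eccentricity.

\subsubsection{Particles moving near a wormhole}

Let a particle of mass $m_0$, with no scalar charge, orbit a wormhole of mass $m\gg m_0$. Equation (\ref{wb}) applies with $\eta=m_0/m$, and at leading order
\be
\frac{L_\phi}{L_{GW}}=-\frac{5\alpha^2}{96x}.
\ee
The scalar wave comes from the recoil of the wormhole. Both luminosities are proportional to $m_0^2$, so the recoil matters however light the particle is, and a distant particle drifts outward.

Next let the particle fall radially from rest at infinity. The wormhole has acceleration $m_0/r^2$, so $L_\phi=-\alpha^2m^2m_0^2/3r^4$. With $|\dot r|=\sqrt{2m/r}$, the energy radiated down to a large radius $r$ is
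\be
E_{\rm rad}=-\frac{\alpha^2}{60}\frac{m_0^2}m\left(\frac{2m}r\right)^{5/2}.
\ee
It is negative and dominates the quadrupole term, which scales as $r^{-7/2}$.

Near the throat the particle follows a geodesic of (\ref{metric}). With $\xi=a_+\cot\chi$, it obeys $(d\xi/d\tau)^2=1-\exp(-2\gamma\chi)$. There is no turning point, and the particle reaches the far infinity with Lorentz factor $\exp(\pi\gamma)$. The damped oscillation of Ref.~\cite{Kim} needs a potential well, which this wormhole does not have.

\section{Conclusion}

We found that a slowly perturbed phantom wormhole conserves its electric charge, the mass of its far mouth, and the scalar value in the far universe. These invariants give the effective mass (\ref{meff}) in closed form. It determines the motion and the waveform (\ref{phase}), (\ref{wave}) of neutral binaries in terms of the masses and throat scales alone, and it accounts for the binding energies of Ref.~\cite{SN}.

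The dependence of the mass on the field reverses the predictions of the quadrupole formula. Wide neutral binaries with positive masses expand, while a negative-mass wormhole is drawn toward a heavier black hole. The same dependence changes the force law between light wormholes and sends radiation into the far universe.

The main limitation is assumption (iii). We have not proved that tuned binary solutions of the full nonlinear equations exist, and untuned neutral throats decay long before radiation changes the orbit \cite{SN}. Our results show that suppressing this decay would still not produce an inspiral of positive masses from a wide orbit. The radial instability becomes very slow for nearly extremal charged wormholes \cite{BGKKN}. Equations (\ref{meff}) and (\ref{chirp}) include that family, and it is the natural case in which to extend the phase to higher order.

\begin{thebibliography}{99}
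\bibitem{LIGO} B. P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).
\bibitem{Kim} S.-W. Kim, arXiv:2311.00348.
\bibitem{Dent} J. B. Dent, W. E. Gabella, K. Holley-Bockelmann and T. W. Kephart, Phys. Rev. D \textbf{104}, 044030 (2021).
\bibitem{Malik} M. N. Malik, J. B. Dent, W. E. Gabella and T. W. Kephart, arXiv:2605.01216.
\bibitem{BC} S. Biswas and S. Chakrabarti, arXiv:2611.14455.
\bibitem{TL} O. Trivedi and A. Loeb, arXiv:2605.10976.
\bibitem{NOS} S. Nojiri, S. D. Odintsov and D. S\'aez-Chill\'on G\'omez, arXiv:2605.16177.
\bibitem{SN} N. M. Shirokov and I. Nachevsky, arXiv:2610.13206.
\bibitem{Ellis} H. G. Ellis, J. Math. Phys. \textbf{14}, 104 (1973).
\bibitem{Bron} K. A. Bronnikov, Acta Phys. Pol. B \textbf{4}, 251 (1973).
\bibitem{Eardley} D. M. Eardley, Astrophys. J. \textbf{196}, L59 (1975).
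\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Class. Quantum Grav. \textbf{9}, 2093 (1992).
\bibitem{Lang} R. N. Lang, Phys. Rev. D \textbf{91}, 084027 (2015).
\bibitem{BBT} L. Bernard, L. Blanchet and D. Trestini, JCAP \textbf{08} (2022) 008.
\bibitem{CJD} M. C\'ardenas, F.-L. Juli\'e and N. Deruelle, Phys. Rev. D \textbf{97}, 124021 (2018).
\bibitem{WE} C. M. Will and D. M. Eardley, Astrophys. J. \textbf{212}, L91 (1977).
\bibitem{GGS2} J. A. Gonz\'alez, F. S. Guzm\'an and O. Sarbach, Phys. Rev. D \textbf{80}, 024023 (2009).
\bibitem{GKK} G. W. Gibbons, R. Kallosh and B. Kol, Phys. Rev. Lett. \textbf{77}, 4992 (1996).
\bibitem{GGS1} J. A. Gonz\'alez, F. S. Guzm\'an and O. Sarbach, Class. Quantum Grav. \textbf{26}, 015010 (2009).
\bibitem{CMV} V. Cardoso, C. F. B. Macedo and R. Vicente, Phys. Rev. D \textbf{103}, 023015 (2021).
\bibitem{PBPL} C. Palenzuela, E. Barausse, M. Ponce and L. Lehner, Phys. Rev. D \textbf{89}, 044024 (2014).
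\bibitem{SB} N. Sennett and A. Buonanno, arXiv:1603.03300.
\bibitem{Maselli} A. Maselli, N. Franchini, L. Gualtieri and T. P. Sotiriou, Phys. Rev. Lett. \textbf{125}, 141101 (2020).
\bibitem{BS} L. Barack and N. Sago, Phys. Rev. D \textbf{75}, 064021 (2007).
\bibitem{WB} N. Warburton and L. Barack, Phys. Rev. D \textbf{81}, 084039 (2010).
\bibitem{PT} W. H. Press and S. A. Teukolsky, Nature \textbf{238}, 211 (1972).
\bibitem{BGKKN} J. L. Bl\'azquez-Salcedo, L. M. Gonz\'alez-Romero, F. S. Khoo, J. Kunz and P. Navarro Moreno, arXiv:2510.11406.
\end{thebibliography}

\end{document}
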